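\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{enumitem}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
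\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Long closed geodesics with singular limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E16; Secondary 37A44, 20H10}
\keywords{Modular geodesics, intersection numbers, equidistribution, Hecke operators}

\begin{abstract}
A closed geodesic of discriminant $D$ on the modular curve has length at least $\log D$, and a random model predicts that it equidistributes once it is much longer than this. In this paper, the prediction is shown to fail by every power of $\log D$. On the modular curve and on every Shimura curve over $\Q$, for every $k\geq 2$, we construct closed geodesics of length about $(\log D)^k$ whose limits contain a prescribed ergodic measure. The geodesics may all be taken from one real quadratic field. As a consequence, the distribution laws for intersection points and angles conjectured by Rickards fail for individual geodesics of any polylogarithmic length. In every dimension $n\geq 4$, we also give compact arithmetic hyperbolic orbifolds in which geodesics as long as a power of their discriminant spend nearly all of their time next to a fixed finite set of closed geodesics.
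\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Duke (\cite{Duke88}), the closed geodesics of discriminant $D$, taken all together, equidistribute on the modular curve as $D\rightarrow\infty$. In \cite{Ric21}, Rickards studies how they meet a fixed closed geodesic. He conjectures that the points of intersection become uniformly distributed, and that the angles follow the density $\frac{1}{2}\sin\theta$. These conjectures were taken up and proved by Jung and Sardari in \cite{JS23}.

Much less is known about a single geodesic. Rickards points out that the same laws cannot hold for every form, since $[1,n,-1]$ meets $[1,1,-1]$ only eight times for all $n\geq 2$. The geodesic of $[1,n,-1]$ is very short: its length is $O(\log D)$, and no geodesic of discriminant $D$ is shorter than $\log D$. The same is true of the geodesics confined to a compact set which were found by Wilson (\cite{Wil80}), McMullen (\cite{McM09}), and Bourgain and Kontorovich (\cite{BK17}). There is a simple reason to expect this. A random geodesic of length $L$ is badly distributed with probability exponentially small in $L$, and there are only polynomially many geodesics of discriminant at most $D$. Thus a random model predicts equidistribution as soon as $L/\log D\rightarrow\infty$.

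The positive results concern far longer geodesics. Popa (\cite{Popa06}) treats fundamental discriminants with $L\geq D^{1/2-\delta}$ for a small $\delta>0$, and Aka and Shapira (\cite{AS18}) treat families in a fixed field whose conductors are supported on finitely many primes. Einsiedler, Lindenstrauss, Michel, and Venkatesh (\cite{ELMV09}) proposed $L\geq D^{\rho}$, for a fixed $\rho>0$, as the natural hypothesis on an individual periodic orbit. In this paper, we show that geodesics can keep a singular component in the limit at lengths well beyond the random prediction. The cusp plays no role, as the construction also works on compact Shimura curves.

\subsection*{Overview of the main results}

Let $B$ be an indefinite quaternion algebra over $\Q$, let $\OO$ be a maximal order, and fix an isomorphism $B\otimes\R\cong M_2(\R)$. Let $G=\PSL(2,\R)$, let $\Gamma\subset G$ be the image of the group $\OO^1$ of elements of reduced norm $1$, and let $X=\Gamma\backslash G$. This is the unit tangent bundle of the modular curve if $\OO=M_2(\Z)$, and of a compact Shimura curve if $B$ is a division algebra. The geodesic flow is right multiplication by $a_t=\diag(e^{t/2},e^{-t/2})$.

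\begin{introdefinition}
A \textit{closed geodesic} $\CC$ is a periodic orbit $\{\Gamma ya_t\}$. Its length $L(\CC)$ is its least period, and $\mu_{\CC}$ is the invariant probability measure on it. If $\gamma\in\OO^1$ satisfies $\gamma y=ya_{L(\CC)}$, then the \textit{field} of $\CC$ is $\Q(\gamma)$, and the \textit{discriminant} $D(\CC)$ is the discriminant of the order $\Q(\gamma)\cap\OO$.
\end{introdefinition}

\begin{introtheorem}\label{mainthm1}
Let $K$ be a real quadratic field that embeds in $B$, let $\nu$ be an ergodic invariant probability measure on $X$, and let $k\geq 2$ be an integer. Then there is a sequence of closed geodesics $\CC_j$ with field $K$ such that $D(\CC_j)\rightarrow\infty$,
\[L(\CC_j)\asymp\left(\log D(\CC_j)\right)^k,\]
and every weak-$*$ limit $\mu$ of the measures $\mu_{\CC_j}$ satisfies $\mu\geq 10^{-k}\nu$.
\end{introtheorem}

For instance, $\nu$ can be the measure on any one closed geodesic, whose field need not be $K$. The construction is uniform in $k$, and letting $k$ grow gives geodesics longer than every power of $\log D$.

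\begin{introtheorem}\label{mainthm2}
Let $K$ be as above, let $\CC_0$ be a closed geodesic, and let $0<\kappa<1$. There are infinitely many closed geodesics $\CC$ with field $K$ such that, writing $D=D(\CC)$,
\[L(\CC)\geq\exp\left(\tfrac{\kappa}{40}(\log\log D)^2\right),\]
and a proportion at least $(\log D)^{-\kappa}$ of $\CC$ lies within distance $\exp(-(\log D)^{1-\kappa})$ of $\CC_0$.
\end{introtheorem}

When $\OO=M_2(\Z)$, closed geodesics correspond to classes of primitive indefinite binary quadratic forms (PIBQFs). Following \cite{Ric21}, write $\ell_q$ for the root geodesic of $q$ in the upper half plane, $\tilde{\ell}_q$ for its image on the modular curve, and $\Int(q,q')$ for the number of transverse intersections of $\tilde{\ell}_q$ and $\tilde{\ell}_{q'}$. Let $L(q)$ be the length of the closed geodesic of $q$.

\begin{introcorollary}\label{maincor}
Let $q,q_0$ be PIBQFs, let $K$ be a real quadratic field, and let $k\geq 2$. There are PIBQFs $q_j$ of discriminants $D_j\rightarrow\infty$, with $\Q(\sqrt{D_j})=K$ and $L(q_j)\asymp(\log D_j)^k$, for which the following hold.
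\begin{enumerate}[label=(\roman*)]
\item A proportion bounded away from $0$ of the intersections of $\tilde{\ell}_q$ with $\tilde{\ell}_{q_j}$ converge, in position and in angle, to a single intersection of $\tilde{\ell}_q$ with $\tilde{\ell}_{q_0}$.
\item We have
\[\liminf_{j\rightarrow\infty}\dfrac{\Int(q,q_j)}{L(q_j)}\geq 10^{-k}\dfrac{\Int(q,q_0)}{L(q_0)}.\]
\end{enumerate}
In particular, every limiting distribution of the intersection points, or of the intersection angles, has an atom.
\end{introcorollary}

On a surface, we have not been able to reach a length that is a power of $D$, and all of our discriminants are non-fundamental. In dimension at least $4$ a power of $D$ can be reached, and the singular part can carry almost all of the mass. Let $F\subset\R$ be a totally real field, and let $\Lambda=\Lambda_0\perp\Lambda_1$ be a quadratic $\OO_F$-lattice, where
\begin{itemize}
\item $\Lambda_0$ is anisotropic of rank $2$, indefinite at the given real place, and positive definite at the others;
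\item $\Lambda_1$ is totally positive definite of rank $n-1$.
\end{itemize}
Then $Y=\Or(\Lambda)\backslash\mathbb{H}^n$ is a hyperbolic orbifold of finite volume, which is compact if $F\neq\Q$. An example is given by the form $-\sqrt{2}x_0^2+x_1^2+\cdots+x_n^2$ over $\Z[\sqrt{2}]$. The discriminant of a closed geodesic on $Y$ is again the discriminant of an order (see Definition \ref{defdisc}).

\begin{introtheorem}\label{mainthm3}
Assume $n\geq 4$. There are a finite union $Z$ of closed geodesics on $Y$ and a constant $c>0$ with the following property. For every $0<\kappa<1$, there is a sequence of closed geodesics $\CC_j$ such that $L(\CC_j)\rightarrow\infty$,
\[L(\CC_j)\geq D(\CC_j)^{c\kappa},\]
and every weak-$*$ limit $\mu$ of the measures $\mu_{\CC_j}$ satisfies $\mu(Z)\geq 1-\kappa$.
\end{introtheorem}

The proof of Theorem \ref{mainthm1} starts from a known idea. If the fundamental unit has order about $\log M$ modulo $M$, then the Hecke translates of level $M$ of its geodesic are very short, and one of them passes extremely close to any given point. Such moduli appear in \cite{McM09}, and Solan and Yifrach (\cite{SY23}) combine short Hecke translates with the density of Hecke points to obtain non-ergodic limits in higher rank. By itself, this only produces geodesics of length $O(\log D)$. The new step is to compose $k$ such translations, subject to congruences that make them commute with the unit. The $k$ periods then multiply, while the logarithms of the $k$ levels only add.

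In Section \ref{sechecke}, we construct a single translation. In Section \ref{seccompose}, we compose the translations and prove a finite version of our results. In Section \ref{seclimits}, we deduce Theorems \ref{mainthm1} and \ref{mainthm2} and Corollary \ref{maincor}. In Section \ref{sechigher}, we prove Theorem \ref{mainthm3}, and we end with some questions in Section \ref{secquestions}.

\section{Hecke translates of a closed geodesic}\label{sechecke}

Identify $G$ with $\GL(2,\R)^+/\R^{\times}$, so that every element of $B$ of positive reduced norm defines an element of $G$. Let $d$ be the left invariant Riemannian distance on $G$ coming from the inner product $\Tr(AA'^{\,T})$ on its Lie algebra. For $b,b'\in G$ and $s\in\R$, we have
\begin{equation}\label{eqmetric}
d(1,bb')\leq d(1,b)+d(1,b'),\qquad d(1,a_{-s}ba_s)\leq e^{|s|}d(1,b).
\end{equation}

\subsection{Moduli with a short period}
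All maximal orders of $B$ are conjugate, so we can embed $K$ in $B$ in such a way that $\OO_K\subset\OO$. Let $d_K$ be the discriminant of $K$, and let $N$ be the product of $d_K$ and the discriminant of $B$. Let $\epsilon>1$ generate the units of $\OO_K$ of norm $1$, up to sign, and put $\lambda=2\log\epsilon$. Fix $x\in G$ with
\[\epsilon x=xa_{\lambda}.\]

For $n\geq 1$, define the integer
\[U_n:=\dfrac{\epsilon^n-\epsilon^{-n}}{\epsilon-\epsilon^{-1}}.\]

\begin{lemma}\label{lemlucas}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $e^{\lambda(n-1)/2}\leq U_n\leq e^{\lambda n/2}$.
\item The numbers $U_n$, for $n$ prime, are pairwise coprime. In particular, all but finitely many of them are coprime to $N$.
\item If $g\in\OO$ has reduced norm $U_n$, then $g\epsilon^ng^{-1}\in\OO$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from $U_n=\epsilon^{n-1}+\epsilon^{n-3}+\cdots+\epsilon^{1-n}$ and $\epsilon-\epsilon^{-1}\geq\sqrt{5}$. The second follows from the standard identity $\gcd(U_m,U_n)=U_{\gcd(m,n)}$. For the third, $\epsilon^n=U_n\epsilon-U_{n-1}$ (with $U_0=0$), whence $g\epsilon^ng^{-1}=g\epsilon\overline{g}-U_{n-1}$.
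\end{proof}

\subsection{Approximation with a congruence condition}
For a positive integer $f$ coprime to $N$, define the order
\[\OO_f:=\OO_K+f\OO.\]
Its elements commute with $\epsilon$ modulo $f$. Let $\Gamma_f$ be the image of $\OO_f^1$ in $G$. It contains the principal congruence subgroup of level $f$, so $[\Gamma:\Gamma_f]\leq f^3$.

For $M$ coprime to $fN$, let $T_M$ be the operator on $L^2(\Gamma_f\backslash G)$ for which $T_M\phi(\Gamma_fy)$ is the average of $\phi(\Gamma_fgy)$ over
\[g\in\OO_f^1\backslash\{g\in\OO_f:\nrd(g)=M\}.\]
We use the following standard bound: on the orthogonal complement of the constants,
\begin{equation}\label{eqhecke}
\|T_M\|\leq\tau(M)M^{-1/2+7/64}\leq C_0M^{-3/8},
\end{equation}
where $\tau$ is the divisor function and $C_0$ is absolute. We recall why it is uniform in $f$. Since $K$ is unramified at the primes dividing $f$, the reduced norm maps $\widehat{\OO}_f^{\times}$ onto $\widehat{\Z}^{\times}$. By strong approximation, $\Gamma_f\backslash G$ is therefore the whole adelic quotient of $B^{\times}/\Q^{\times}$ of level $\widehat{\OO}_f^{\times}$, and the only one-dimensional automorphic representation that occurs in it is the trivial one. The continuous spectrum is tempered, and on the cuspidal spectrum the bound follows from the Jacquet-Langlands correspondence (\cite{JL70}) and the Kim-Sarnak estimate (Appendix 2 of \cite{Kim03}). See \cite{COU01} for this use of Hecke operators in general.

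\begin{proposition}\label{propapprox}
Let $z\in G$. There is a constant $C=C(\OO,K,x,z)$ with the following property. Let $f,M,N$ be pairwise coprime, and assume that $CfM^{-1/8}\leq 1$. Then there exists $g\in\OO_f$ with
\[\nrd(g)=M,\qquad d(gx,z)\leq CfM^{-1/8},\qquad g\epsilon g^{-1}\notin\OO.\]
\end{proposition}
\begin{proof}
All constants in this proof are independent of $f$ and $M$. There are finitely many closed geodesics of length at most $\lambda$. Let $W\subset G$ be the preimage of their union, which is a locally finite union of flow lines. For $0<\delta\leq r\leq 1$, the ball of radius $r$ about $z$ has volume $\gg r^3$, and its points within $2\delta$ of $W$ have volume $O(r\delta^2)$. Hence there is a $C_1\geq 1$ such that, whenever $C_1\delta\leq 1$, we can find $z'$ with
\[d(z,z')\leq C_1\delta,\qquad d(z',W)>2\delta.\]

Let $S,S'\subset\Gamma_f\backslash G$ be the images of the balls of radius $\delta$ about $x$ and $z'$. Their centres lie in a fixed compact set and $[\Gamma:\Gamma_f]\leq f^3$, so their measures for the invariant probability measure satisfy $|S|,|S'|\geq c_1\delta^3f^{-3}$. By Equation \ref{eqhecke},
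\[\langle T_M1_{S'},1_S\rangle\geq|S||S'|-C_0M^{-3/8}\sqrt{|S||S'|}.\]
Take $\delta=C_2fM^{-1/8}$ with $c_1C_2^3>C_0$, so that the right hand side is positive. Then there are $y\in G$ and $g\in\OO_f$ of reduced norm $M$ with $d(y,x)\leq\delta$ and $d(gy,z')\leq\delta$. By left invariance, $d(gx,z')\leq 2\delta$. Thus $gx\notin W$ and $d(gx,z)\leq(C_1+2)\delta$, and we take $C=(C_1+2)C_2$.

Finally, if $g\epsilon g^{-1}$ were in $\OO$, then $\Gamma gxa_{\lambda}=\Gamma g\epsilon x=\Gamma gx$. This would put $gx$ in $W$.
\end{proof}

\section{Composing the translates}\label{seccompose}

\subsection{A commutation lemma}
The congruence condition in Proposition \ref{propapprox} is used through the next lemma.

\begin{lemma}\label{lemcommute}
Let $f,M,N$ be pairwise coprime. Let $g\in\OO_f$ have reduced norm $M$, let $h\in\OO$ have reduced norm $f$, and let $\eta$ be a power of $\epsilon$.
\begin{enumerate}[label=(\roman*)]
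\item If $g\eta g^{-1}\in\OO$, then $hg\eta=\gamma h\eta g$ for some $\gamma\in\OO^1$.
\item We have $(hg)\eta(hg)^{-1}\in\OO$ if and only if both $g\eta g^{-1}$ and $h\eta h^{-1}$ lie in $\OO$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $g\eta g^{-1}\in\OO$, and let $\sigma=g\eta g^{-1}\eta^{-1}\in\OO^1$. Since $g\in\OO_f$, we have $g\eta-\eta g\in f\OO$, and so
\[\sigma-1=(g\eta-\eta g)g^{-1}\eta^{-1}\in\tfrac{f}{M}\OO\cap\OO=f\OO.\]
As $fh^{-1}=\overline{h}\in\OO$, the element $\gamma=h\sigma h^{-1}$ lies in $1+h\OO\overline{h}\subset\OO$. It has reduced norm $1$ and satisfies $\gamma h\eta g=hg\eta$, which proves the first part.

If $(hg)\eta(hg)^{-1}\in\OO$, then $g\eta g^{-1}$ lies in both $h^{-1}\OO h\subset\frac{1}{f}\OO$ and $\frac{1}{M}\OO$, hence in $\OO$. Therefore we may assume that $g\eta g^{-1}\in\OO$ in both directions of the second part. The first part then gives $(hg)\eta(hg)^{-1}=\gamma\cdot h\eta h^{-1}$, and the claim follows.
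\end{proof}

\subsection{The construction}
All of our results on surfaces come from the following statement. Note that $n_0$ does not depend on $k$.

\begin{theorem}\label{thmfinite}
Let $z\in G$. There is an $n_0=n_0(\OO,K,z)$ with the following property. Let $k\geq 2$, and let $n_1,\ldots,n_k$ be primes with $n_k\geq n_0$ and $n_i\geq 100n_{i+1}$ for $i<k$. Put $T=\lambda n_k/20$. Then there is a closed geodesic $\CC$ with field $K$ such that:
\begin{enumerate}[label=(\roman*)]
\item $L(\CC)=\lambda n_1n_2\cdots n_k$.
\item $\CC$ contains pairwise disjoint segments of length $2T$, of total length at least $10^{-k}L(\CC)$. Each has the form $\{\Gamma zba_s:|s|\leq T\}$, for some $b\in G$ with
\[d(za_s,zba_s)\leq e^{-\lambda n_k/200}\quad\text{for all }|s|\leq T.\]
\item $\lambda n_1/10\leq\log D(\CC)\leq 2\lambda n_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M_i=U_{n_i}$ and $f_i=M_{i+1}\cdots M_k$, with $f_k=1$. By Lemma \ref{lemlucas}, the numbers $N,M_1,\ldots,M_k$ are pairwise coprime if $n_0$ is large. As $\sum_{j>i}n_j\leq n_i/99$, the same lemma gives
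\[\log\left(f_iM_i^{-1/8}\right)\leq\dfrac{\lambda n_i}{198}-\dfrac{\lambda(n_i-1)}{16}.\]
Note that $\frac{1}{16}-\frac{1}{198}>\frac{1}{18}$. Apply Proposition \ref{propapprox} with target $x$ for $i<k$, and with target $z$ for $i=k$. If $n_0$ is large, we obtain $g_i\in\OO_{f_i}$ of reduced norm $M_i$ and $b_i\in G$ such that $g_i\epsilon g_i^{-1}\notin\OO$ and
\begin{equation}\label{eqbi}
g_ix=xb_i\quad(i<k),\qquad g_kx=zb_k,\qquad d(1,b_i)\leq e^{-\lambda n_i/18}.
\end{equation}
Define
\[h_i:=g_kg_{k-1}\cdots g_i,\qquad y_i(t):=\Gamma h_ixa_t.\]
Then $h_i=h_{i+1}g_i$ and $\nrd(h_{i+1})=f_i$ for $i<k$, so Lemma \ref{lemcommute} applies with $g=g_i$ and $h=h_{i+1}$. We take $\CC$ to be the orbit $y_1$.

We start with the length. The integers $m$ with $g_i\epsilon^mg_i^{-1}\in\OO$ form a subgroup of $\Z$. It contains the prime $n_i$ by Lemma \ref{lemlucas}, and it does not contain $1$, so it equals $n_i\Z$. By Lemma \ref{lemcommute}(ii) and descending induction on $i$,
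\[h_1\epsilon^mh_1^{-1}\in\OO\Leftrightarrow n_1n_2\cdots n_k\mid m.\]
Conversely, any period $t$ of $y_1$ comes from some $\gamma\in\OO^1$ with $h_1^{-1}\gamma h_1=xa_tx^{-1}$ in $G$. The element $h_1^{-1}\gamma h_1$ of $B$ commutes with $\epsilon$, so it lies in $K$. It has norm $1$ and integral trace, so it is $\pm\epsilon^m$, and $t=m\lambda$. This proves (i), and shows that the field of $\CC$ is $K$.

Next, we find the segments. Let $N_i=\lceil n_i/20\rceil$. Call a class $m$ modulo $n_1\cdots n_k$ \textit{good} if $m\equiv 0\pmod{n_k}$ and, for each $i<k$,
\[m\equiv m_i\pmod{n_i}\quad\text{with}\quad -N_i\leq m_i<N_i.\]
By the Chinese remainder theorem, there are at least $10^{1-k}n_1\cdots n_{k-1}$ good classes. The intervals $[m\lambda-T,m\lambda+T]$ have length $\lambda n_k/10$ and are centred at distinct multiples of $\lambda n_k$. They are therefore disjoint modulo $L(\CC)$, and their total length is at least $10^{-k}L(\CC)$.

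Let $m$ be good, let $i<k$, and put $\eta=\epsilon^{m-m_i}$. Since $g_i\eta g_i^{-1}\in\OO$, Lemma \ref{lemcommute}(i) and Equation \ref{eqbi} give
\[y_i(m\lambda)=\Gamma h_{i+1}g_i\eta xa_{m_i\lambda}=\Gamma h_{i+1}\eta xb_ia_{m_i\lambda}=y_{i+1}(m\lambda)c_i,\quad\text{where }c_i=a_{-m_i\lambda}b_ia_{m_i\lambda}.\]
As $n_k\mid m$, we also have $y_k(m\lambda)=\Gamma g_kx=\Gamma zb_k$. Hence
\begin{equation}\label{eqb}
y_1(m\lambda+s)=\Gamma zba_s,\quad\text{where }b=b_kc_{k-1}\cdots c_1.
\end{equation}
If $|s|\leq T$ and $i<k$, then $|m_i\lambda+s|\leq\lambda\left(\frac{n_i}{20}+1+\frac{n_i}{2000}\right)$. Since $\frac{1}{18}-\frac{1}{20}=\frac{1}{180}$ and $\frac{1}{180}-\frac{1}{2000}>\frac{1}{200}$, Equations \ref{eqmetric} and \ref{eqbi} give
\[d(za_s,zba_s)=d(1,a_{-s}ba_s)\leq e^{-\lambda n_k/180}+e^{\lambda}\sum_{i<k}e^{-\lambda n_i/200}.\]
The $n_i$ in the sum are distinct integers which are at least $100n_k$. Thus the right hand side is at most $e^{-\lambda n_k/200}$ once $n_0$ is large, independently of $k$. This proves (ii).

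Finally, we estimate $D=D(\CC)$. The order $h_1Kh_1^{-1}\cap\OO$ contains $h_1(\Z+M_1\cdots M_k\OO_K)h_1^{-1}$, whence
\[\log D\leq\log d_K+\lambda(n_1+\cdots+n_k)\leq 2\lambda n_1.\]
For the lower bound, note that if $\Gamma y\in\CC$, then
\[v(y):=\sqrt{D}\,y\diag(1,-1)y^{-1}\]
is a square root of $D$ in the corresponding quadratic order, so it lies in the lattice $\OO\subset M_2(\R)$. Consider the two good classes with $m_1=0$ and $m_1=1$ and all other $m_i$ equal to $0$, and let $b,b'$ be the elements given by Equation \ref{eqb}. They differ only in their last factors, so $d(b,b')\leq(1+e^{\lambda})e^{-\lambda n_1/18}$. If $v(zb)=v(zb')$, then $b'=ba_s$ with $|s|<\lambda$, which is impossible because the two classes are distinct modulo $L(\CC)/\lambda$. Therefore
\[1\ll\|v(zb)-v(zb')\|\ll\sqrt{D}\,e^{-\lambda n_1/18},\]
with implied constants depending only on $\OO$, $K$, and $z$. This gives $\log D\geq\lambda n_1/10$ for large $n_0$, and proves (iii).
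\end{proof}

\section{Limit measures and intersection numbers}\label{seclimits}

\subsection{Limit measures}
Given $k$ and a large integer $n$, Bertrand's postulate provides primes with
\begin{equation}\label{eqprimes}
n\leq n_k\leq 2n,\qquad 100n_{i+1}\leq n_i\leq 200n_{i+1}\quad(i<k).
\end{equation}
Let $\CC(z,k,n)$ be a closed geodesic given by Theorem \ref{thmfinite} for these primes.

\begin{proof}[Proof of Theorem \ref{mainthm1}]
By the ergodic theorem, there is a $z\in G$ such that
\[\dfrac{1}{2T}\int_{-T}^T\phi(\Gamma za_s)\,ds\rightarrow\int\phi\,d\nu\quad\text{as }T\rightarrow\infty\]
for all continuous functions $\phi$ on $X$ with compact support. Let $\CC_n=\CC(z,k,n)$. As $k$ is fixed, we have $\log D(\CC_n)\asymp n$ and $L(\CC_n)\asymp n^k$. If $\phi\geq 0$, then Theorem \ref{thmfinite}(ii) and the uniform continuity of $\phi$ give
\[\int\phi\,d\mu_{\CC_n}\geq\dfrac{10^{-k}}{2T}\int_{-T}^T\phi(\Gamma za_s)\,ds-o(1).\]
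Since $T\geq\lambda n/20$, the result follows on letting $n\rightarrow\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Take $z$ with $\Gamma z\in\CC_0$, let $k=\lfloor\frac{\kappa}{20}\log n\rfloor$, and let $\CC=\CC(z,k,n)$. As $\log 200<6$, Equation \ref{eqprimes} and Theorem \ref{thmfinite}(iii) show that
\[n\ll\log D\ll n^{1+0.3\kappa}.\]
Let $n$ be large. Since $20\cdot 1.3^2<40$, we have $\log L(\CC)\geq k\log n\geq\frac{\kappa}{40}(\log\log D)^2$. The segments in Theorem \ref{thmfinite}(ii) make up a proportion at least $10^{-k}\geq n^{-\kappa/8}\geq(\log D)^{-\kappa}$ of $\CC$. They lie within $e^{-\lambda n/200}$ of $\CC_0$, and this is at most $\exp(-(\log D)^{1-\kappa})$ because $(1+0.3\kappa)(1-\kappa)<1$.
\end{proof}

\subsection{Intersection points and angles}
For the rest of this section, let $\OO=M_2(\Z)$. We use two results of \cite{Ric21}. By Proposition 1.6 there, $\Int(q,q')$ is the number of forms equivalent to $q$ whose root geodesics transversely cross a half-open segment of $\ell_{q'}$ of length $L(q')$. By Corollary 3.10 there, $\Int(q,q')\geq 4$ for all PIBQFs $q,q'$.

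\begin{proof}[Proof of Corollary \ref{maincor}]
Take $z$ to be a unit tangent vector along $\ell_{q_0}$, and let $q_j$ correspond to $\CC(z,k,j)$. Call the root geodesics of the forms equivalent to $q$ the \textit{lifts} of $q$. Since $\tilde{\ell}_q$ is compact, the number of lifts which meet a disc of radius $1$ is bounded independently of the disc. Hence
\begin{equation}\label{equpper}
\Int(q,q_j)\ll L(q_j).
\end{equation}

Each of the $\Int(q,q_0)$ intersections of $\tilde{\ell}_q$ with $\tilde{\ell}_{q_0}$ occurs $2T/L(q_0)+O(1)$ times along the segment $\{za_s:|s|\leq T-1\}$, as a transverse crossing with a lift of $q$. These crossings have only finitely many different angles. For $b$ as in Theorem \ref{thmfinite}(ii), the segment $\{zba_s:|s|\leq T\}$ is uniformly within $o(1)$ of $\{za_s:|s|\leq T\}$ in the unit tangent bundle. For large $j$ it therefore crosses the same lifts, at points and angles that differ by $o(1)$.

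Sum over the disjoint segments of Theorem \ref{thmfinite}(ii). Each intersection of $\tilde{\ell}_q$ with $\tilde{\ell}_{q_0}$ then accounts for at least
\[(1-o(1))\,10^{-k}\dfrac{L(q_j)}{L(q_0)}\]
intersections of $\tilde{\ell}_q$ with $\tilde{\ell}_{q_j}$, which converge to it, and no intersection is counted twice. This proves (ii). Since $\Int(q,q_0)>0$, comparing with Equation \ref{equpper} proves (i).
\end{proof}

Section 4.3 of \cite{Ric21} gives numerical evidence that, on average over two class groups, $\Int(q,q')$ is close to a fixed multiple of $L(q)L(q')$. For a fixed $q$ and individual long geodesics, the ratio can stay as large as we like.

\begin{example}
Let $q=q_0=[1,r,-1]$, whose river is $R^rL^r$ and whose length is $O(\log r)$. For $0\leq i<r$, the river contains both of the words $L\,L^i\,R$ and $R\,L^i\,L$, and each such pair is an intersection (Section 3.6 of \cite{Ric21}). Thus $\Int(q,q_0)\geq r$, and Corollary \ref{maincor} gives forms $q_j$ of length $\asymp(\log D_j)^k$ with
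\[\liminf_{j\rightarrow\infty}\dfrac{\Int(q,q_j)}{L(q)L(q_j)}\gg 10^{-k}\dfrac{r}{(\log r)^2}.\]
\end{example}

\section{Hyperbolic orbifolds of higher dimension}\label{sechigher}

Let $F$, $\Lambda=\Lambda_0\perp\Lambda_1$, and $Y$ be as in the introduction, with $n\geq 4$. Let $V=F\Lambda$, and write $(\cdot,\cdot)$ for its bilinear form. The advantage over a surface is that the orthogonal group of $F\Lambda_1$ fixes a geodesic pointwise and has unipotent elements at almost all primes. This produces many Hecke translates of that geodesic which are no longer than it is. Implied constants in this section depend only on $\Lambda$ and on the choices of $A$, $\mathfrak{p}$, $u$, and a generating set of $\Or(\Lambda)$ made below.

\subsection{Discriminants}
Fix an even integer $e_0$ divisible by the order of every root of unity of degree at most $(n+1)^2[F:\Q]$.

\begin{definition}\label{defdisc}
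Let $\CC$ be the closed geodesic on $Y$ given by the axis of a loxodromic element $\gamma\in\Or(\Lambda)$. Its discriminant $D(\CC)$ is the absolute value of the discriminant over $\Z$ of the order $F[\gamma^{e_0}]\cap\End(\Lambda)$.
\end{definition}

The element $\gamma$ is semisimple, and no ratio of two distinct eigenvalues of $\gamma^{e_0}$ is a root of unity. Hence $F[\gamma^{e_0}]$ is unchanged if $\gamma$ is replaced by a non-zero power. Two loxodromic elements of $\Or(\Lambda)$ with the same axis have a common power, so $D(\CC)$ depends only on $\CC$.

\subsection{The construction}
By the unit theorem, there is an $A\in\Or(\Lambda_0)$ with eigenvalues $e^{\pm\lambda}$ for some $\lambda>0$. Let $v_{\pm}$ be eigenvectors with algebraic coordinates, and extend $A$ by the identity on $\Lambda_1$. Let $Z$ be the union of the closed geodesics on $Y$ of length at most $\lambda$, of which there are finitely many.

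Fix an odd prime $p$ which splits completely in $F$, and a prime $\mathfrak{p}$ above it at which $\Lambda$ is unimodular. As $\Lambda_1$ has rank at least $3$, its completion at $\mathfrak{p}$ contains isotropic vectors $w_1,w_2$ with $(w_1,w_2)=1$, and a primitive vector $w_3$ orthogonal to both. Let $u\in\Or(\Lambda_{\mathfrak{p}})$ be the Eichler transformation whose powers are
\[u^j(v)=v+j(v,w_1)w_3-j(v,w_3)w_1-\tfrac{j^2}{2}(w_3,w_3)(v,w_1)w_1.\]
It is trivial on $\Lambda_0$, commutes with $A$, and has trivial spinor norm.

For $m\geq 1$, let $\theta$ be the isometry of $V_{\mathfrak{p}}$ which multiplies $w_1$ by $p^{2m}$ and $w_2$ by $p^{-2m}$, and is trivial on their orthogonal complement. Let $\Lambda'$ be the lattice equal to $\theta\Lambda_{\mathfrak{p}}$ at $\mathfrak{p}$, and to $\Lambda$ at all other primes. Then
\begin{equation}\label{eqlattice}
p^{2m}\Lambda\subset\Lambda'\subset p^{-2m}\Lambda,\qquad A\Lambda'=\Lambda',\qquad u^j\Lambda'_{\mathfrak{p}}=\Lambda'_{\mathfrak{p}}\Leftrightarrow p^{2m}\mid j.
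\end{equation}
In the last claim, necessity follows from the $w_3$ component of $u^j(p^{-2m}w_2)$, and sufficiency is immediate from the formula for $u^j$.

We need three known results.
\begin{enumerate}
\item Indefinite lattices of rank at least $3$ in the same spinor genus are isometric (\cite{OM63}, 104:5). Since $\theta$ is the square of a rotation, this applies to $\Lambda$ and $\Lambda'$. We may therefore identify $Y$ with $\Or(\Lambda')\backslash\mathbb{H}^n$, preserving lengths and discriminants.
\item By strong approximation (\cite{OM63}, 104:4), every rotation of $\Lambda_{\mathfrak{p}}$ with trivial spinor norm is in the closure of $\Or(\Lambda)$.
\item The Cayley graphs of the congruence quotients of $\Or(\Lambda)$, with respect to a fixed finite generating set, are expanders (\cite{BS91}, \cite{Clo03}). In particular, the quotient of level $\mathfrak{p}^{4m}$ has diameter $O(m)$.
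\end{enumerate}
By the last two, there is a $P\in\Or(\Lambda)$ of word length $O(m)$ with $P\equiv u\pmod{\mathfrak{p}^{4m}}$. For a positive integer $r$, define
\[\gamma:=A^rPA^r.\]
Then $\gamma\equiv uA^{2r}\pmod{\mathfrak{p}^{4m}}$. Elements of $\Or(\Lambda_{\mathfrak{p}})$ that agree modulo $\mathfrak{p}^{4m}$ send $\Lambda'_{\mathfrak{p}}$ to the same lattice, so Equation \ref{eqlattice} gives
\begin{equation}\label{eqgamma}
\gamma^j\in\Or(\Lambda')\Leftrightarrow p^{2m}\mid j,\qquad\text{whereas}\qquad\gamma^jA\gamma^{-j}\in\Or(\Lambda')\text{ for all }j.
\end{equation}

\begin{lemma}\label{lemaxis}
Let $m$ and $r/m$ be sufficiently large. Then $\gamma$ is loxodromic, with translation length $L_{\gamma}=2r\lambda+O(m)$. Its axis has a segment of length $2r\lambda-O(m)$ which stays within $e^{-m}$ of the axis of $A$ in the unit tangent bundle.
\end{lemma}
\begin{proof}
Work in a basis consisting of $v_+$, $v_-$, and a basis of $F\Lambda_1$. The entries of $P$ lie in a fixed number field and have bounded denominators, and all of their conjugates have absolute value at most $e^{O(m)}$. Let $\alpha$ be the coefficient of $v_+$ in $Pv_+$. As $u$ fixes $v_+$, the number $\alpha$ tends to $1$ at a prime above $\mathfrak{p}$ when $m\rightarrow\infty$. Thus $\alpha\neq 0$, and taking its norm shows that $|\alpha|\geq e^{-O(m)}$. If $\Pi$ is the projection onto the line of $v_+$, then
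\[\gamma=\alpha e^{2r\lambda}\left(\Pi+O\left(e^{-r\lambda+O(m)}\right)\right).\]
Therefore $\gamma$ has a real eigenvalue of absolute value $e^{2r\lambda+O(m)}$, with an eigenvector within $e^{-r\lambda+O(m)}$ of $v_+$. The same argument applies to $\gamma^{-1}$ and $v_-$.

It follows that the axis of $\gamma$ is the image of the axis of $A$ under an isometry within $e^{-r\lambda+O(m)}$ of the identity. Flowing for time $t$ increases distances by a factor $O(e^{|t|})$, so the two axes stay within $e^{-m}$ for $|t|\leq r\lambda-O(m)$.
\end{proof}

By Equation \ref{eqgamma}, the axis of $\gamma$ descends to a closed geodesic $\CC$ on $\Or(\Lambda')\backslash\mathbb{H}^n=Y$. We must check that it does not close up much earlier than $\gamma^{p^{2m}}$ suggests.

\begin{lemma}\label{lemlength}
We have $L(\CC)\gg p^{2m}$ and $\log D(\CC)\ll r$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Or(\Lambda')$ translate along the axis of $\gamma$ by $L(\CC)$. Since $\gamma^{p^{2m}}\in\Or(\Lambda')$, we can write $L(\CC)=at$ and $L_{\gamma}=bt$, with $a,b$ coprime positive integers. The number $e^t$ is a product of powers of $e^{L(\CC)}$ and $e^{L_{\gamma}}$, so it is algebraic of bounded degree. The number $e^{L_{\gamma}}$ is an algebraic integer whose other conjugates have absolute value at most $1$. Its Weil height is thus at most $L_{\gamma}$, and so that of $e^t$ is at most $t$. As $e^t$ is not a root of unity, Northcott's theorem gives $t\gg 1$.

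Let $V'$ be the smallest $F$-subspace of $V$ whose real span contains the two isotropic lines at the ends of the axis. Both $\sigma$ and $\gamma$ preserve $V'$. The maps $\sigma^{be_0}$ and $\gamma^{ae_0}$ agree on the two lines, and they are defined over $F$, so they agree on $V'$. The orthogonal complement of $V'$ is totally definite. Each of $\sigma$ and $\gamma$ preserves a lattice in it, and hence acts on it with finite order dividing $e_0$. Therefore $\gamma^{ae_0}=\sigma^{be_0}\in\Or(\Lambda')$. By Equation \ref{eqgamma} we get $p^{2m}\mid ae_0$, whence $L(\CC)=at\gg p^{2m}$.

For the discriminant, the order $F[\gamma^{e_0}]\cap\End(\Lambda')$ contains $\OO_F[p^{4m}\gamma^{e_0}]$. All conjugates of the eigenvalues of $p^{4m}\gamma^{e_0}$ have absolute value at most $e^{O(r)}$, so this smaller order has discriminant at most $e^{O(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
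Let $I$ be the segment from Lemma \ref{lemaxis}. Its translates $\gamma^jI$ cover a proportion $1-O(m/r)$ of the axis of $\gamma$. The translate $\gamma^jI$ is within $e^{-m}$ of the axis of $\gamma^jA\gamma^{-j}$. By Equation \ref{eqgamma}, this element lies in $\Or(\Lambda')$, so its axis descends to a closed geodesic in $Z$. Thus a proportion $1-O(m/r)$ of $\CC$ is within $e^{-m}$ of $Z$.

Take $r=\lceil Cm/\kappa\rceil$ for a large constant $C$, so that this proportion is at least $1-\kappa$, and let $m\rightarrow\infty$. Since $Z$ is compact, every limit measure gives it mass at least $1-\kappa$. By Lemma \ref{lemlength},
\[\log L(\CC)\gg m\gg\kappa r\gg\kappa\log D(\CC),\]
which completes the proof.
\end{proof}

\section{Questions}\label{secquestions}

Each translation in Theorem \ref{thmfinite} multiplies the length by about $\log D$, and keeps only a fixed proportion of the singular part. We do not know how to avoid this loss, and it is possible that Theorem \ref{mainthm1} covers the full range of lengths in which a singular limit can occur on a surface.

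\begin{question}
Let $\CC_j$ be closed geodesics on the modular curve or on a Shimura curve, with
\[\dfrac{\log L(\CC_j)}{\log\log D(\CC_j)}\rightarrow\infty.\]
Is every weak-$*$ limit of the measures $\mu_{\CC_j}$ a scalar multiple of the Haar measure?
\end{question}

The lengths of our geodesics come entirely from their conductors, so the method says nothing about maximal orders.

\begin{question}
Are there closed geodesics of fundamental discriminant, with $L(\CC_j)/\log D(\CC_j)\rightarrow\infty$, for which a limit of the measures $\mu_{\CC_j}$ gives positive mass to a closed geodesic?
\end{question}

\end{document}
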